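\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pd}{\partial}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Finite heat kernels for difference operators]
{Finite heat kernel expansions on the integers for difference operators of arbitrary order}
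\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be a difference operator of arbitrary order on the integers, with matrix coefficients and invertible extreme coefficients, and let $h$ be a Laurent polynomial with the same support $[-q,p]$, where $p,q\geq1$. We determine all $L$ whose heat kernel is a finite sum of translates of the heat kernel of the constant coefficient operator with symbol $h$, with coefficients polynomial in time. They are the Darboux transformations of that operator at the critical points of $h$ (after grouping the sites in blocks if $h$ is a function of a power of $x$), and the Darboux data give the exact degree in time. This extends a theorem of Iliev on scalar second-order operators and sums of two Bessel functions.

If $p$ and $q$ are coprime, a normalized finite formula for $(p+q)^2$ entries of the heat kernel already forces such a formula for all entries. For scalar second-order operators, three consecutive diagonal entries suffice and two do not.
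\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

For small time, the heat kernel of a Schr\"odinger operator on the line is asymptotic to the Gaussian multiplied by a power series in $t$, whose coefficients are named after Hadamard. For some potentials this series terminates. Iliev \cite{I1} proved that these are exactly the rational solutions of the Korteweg--de Vries hierarchy studied in \cite{AM}, which also solve the bispectral problem \cite{DG}. He later treated scalar differential operators of any order \cite{I3}.

On the integers, let $E$ be the shift, $Ef(n)=f(n+1)$. The Gaussian is now replaced by the modified Bessel function $I_{n-m}(2t)$, the heat kernel of $E+E^{-1}$. By applying $N_1$ and $N_2$ Darboux steps at the two ends of the spectrum of this operator, Haine and Iliev \cite{HI2} obtained bispectral operators $L_{N_1,N_2}$. Gr\"unbaum and Iliev \cite{GI} showed that their heat kernels are finite sums of Bessel functions with polynomial coefficients, and Haine \cite{H} studied the analogous question for Toda solitons. A converse was found by Iliev \cite[Theorem 6.3]{I2}: an operator $E+b_n\Id+a_nE^{-1}$ with $a_n\neq0$ is one of the $L_{N_1,N_2}$ if and only if its heat kernel equals
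\begin{equation}\label{1.1}
(1+p_1(n,m;t))I_{n-m}(2t)+p_2(n,m;t)I_{n-m-1}(2t)
\end{equation}
for all $n$ and $m$, where $p_1,p_2$ are polynomials in $t$ vanishing at $t=0$. His proof goes through the Toda flows and hyperelliptic spectral curves. We know of no classification for difference operators of higher order, for matrix coefficients, or for finite sums more general than \eqref{1.1}. This paper covers all three.

Fix positive integers $p,q,d$ and put $r=p+q$. Throughout,
\begin{equation}\label{1.2}
L=\sum_{j=-q}^{p}\ell_j(n)E^j,
\end{equation}
where the $\ell_j(n)$ are complex $d\times d$ matrices and $L$ is \emph{properly bordered}: $\ell_p(n)$ and $\ell_{-q}(n)$ are invertible for all $n\in\Z$. We identify operators with infinite block matrices, so that $L(n,n+j)=\ell_j(n)$. The heat kernel of $L$ is
\begin{equation}\label{1.3}
u(n,m;t)=\sum_{s=0}^{\infty}\frac{t^s}{s!}L^s(n,m).
\end{equation}
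It is the unique solution of $\pd_tu=Lu$, $u|_{t=0}=\Id$ in formal power series, and it also satisfies $\pd_tu=uL$. No boundedness or symmetry of $L$ is assumed. We compare $L$ with the operator $h(E)$, where
\begin{equation}\label{1.4}
h(x)=\sum_{j=-q}^{p}h_jx^j,\qquad h_j\in\C,\quad h_ph_{-q}\neq0.
\end{equation}
The heat kernel of $h(E)$ is $J_{n-m}(t)$, where the generalized Bessel functions $J_k$ are defined by $e^{th(x)}=\sum_kJ_k(t)x^{-k}$. For $h=x+x^{-1}$ we have $J_k(t)=I_k(2t)$. We say that the heat kernel of $L$ is \emph{finite of degree at most $N$} if there is an $M$ such that
\begin{equation}\label{1.5}
u(n,m;t)=\sum_{j=-M}^{M}A_j(n,m;t)J_{n-m+j}(t)
\end{equation}
for all $n,m$, where the $A_j$ are matrix polynomials in $t$ of degree at most $N$. Their dependence on $n$ and $m$ is arbitrary.

We call $h$ \emph{primitive} if it is not a Laurent polynomial in $x^e$ for any $e>1$. Our main result, Theorem~\ref{th4.1}, says that for primitive $h$ the heat kernel is finite if and only if
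$$LQ=Q\,h(E)$$
for a difference operator $Q$ which is invertible both as a series in $E$ and as a series in $E^{-1}$, and whose kernel is spanned by sequences $c^nv(n)$ with $h'(c)=0$ and $v$ a vector polynomial. It is enough to assume \eqref{1.5} for large $n-m$, and the least possible $N$ can be read off from $\ker Q$ (Corollary~\ref{co4.2}). Because matrix coefficients are allowed, every other $h$ reduces to the primitive case (Remark~\ref{re4.3}).

One difficulty in higher order is that the $J_k$ can satisfy more linear relations than their recurrence, for instance when $h(x)=h(1/x)$. Hence one cannot substitute \eqref{1.5} in the heat equation and compare coefficients. In Section~\ref{se2} we encode sums like \eqref{1.5} by rational functions and prove that the encoding is unique far from the diagonal. Section~\ref{se3} describes the Darboux transformations, and Section~\ref{se4} contains the classification.

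In Section~\ref{se5} we take $L$ and $h$ monic and study the direct analog of \eqref{1.1}, namely the \emph{reduced form}
\begin{equation}\label{1.6}
u(n,m;t)=J_{n-m}(t)\,\Id+\sum_{j=-q}^{p-1}A_j(n,m;t)J_{n-m+j}(t),\qquad A_j(n,m;0)=0.
\end{equation}
It corresponds to $Q$ being monic and properly bordered. If $\gcd(p,q)=1$, we prove that \eqref{1.6} holds everywhere as soon as it holds for $r^2$ suitable pairs $(n,m)$. Section~\ref{se6} returns to the setting of \cite{I2}. There every finite heat kernel has the form \eqref{1.1}, and the operators $L_{N_1,N_2}$ are characterized by the validity of \eqref{1.1} at just three consecutive points of the diagonal.

\section{Generalized Bessel functions and rational functions}\label{se2}

Put $\theta=x\,d/dx$. Let $\cC\subset\C\setminus\{0\}$ be the set of critical points of $h$, and let $e_c\geq2$ be the order of vanishing of $h-h(c)$ at $c\in\cC$. Counting the zeros of $\theta h$ gives $\sum_c(e_c-1)=r$. For a rational function $f(x)$ define
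$$\langle f\rangle=\res_0f\frac{dx}{x},\qquad
\cF f=\sum_{s=0}^\infty\frac{t^s}{s!}\langle h^sf\rangle,\qquad
Tf=-\theta\Big(\frac{f}{\theta h}\Big).$$
These operations act on matrices entrywise. The operator $T$ is a discrete counterpart of the one representing multiplication by $t$ in \cite[Section 4]{I3}. Integration by parts shows that $h^s(Tf)\,dx/x$ and $sh^{s-1}f\,dx/x$ have the same residue at every point. Therefore
\begin{equation}\label{2.1}
\cF(x^k)=J_k,\qquad \cF(hf)=\pd_t\cF f,\qquad \cF(Tf)=t\,\cF f.
\end{equation}

For $N\in\N_0$ let $\cR_N$ be the space of rational functions $f$ with poles only in $\cC\cup\{0,\infty\}$ such that, at each $c\in\cC$, the order of the pole is at most $Ne_c$ and
\begin{equation}\label{2.2}
\res_ch^sf\frac{dx}{x}=0\quad\text{for all }s\geq0.
\end{equation}
Then $\cR_N$ is a $\C[h]$-module, $\cR_0=\C[x,x^{-1}]$ and $T\cR_N\subset\cR_{N+1}$. For $k\in\Z$ let $\cR_N^k$ consist of the $f\in\cR_N$ which are $O(x^k)$ at $0$ and $O(x^{k-1})$ at $\infty$.

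\begin{Lemma}\label{le2.1}
We have $\cR_N=\cR_0\oplus\cR_N^k$, and the functions $T^sx^{k+j}$ with $1\leq s\leq N$, $-q\leq j\leq p-1$ form a basis of $\cR_N^k$.
\end{Lemma}

\begin{proof}
By \eqref{2.2}, applied to powers of $h-h(c)$, the order of a pole of $f\in\cR_N$ at $c$ is never congruent to $1$ modulo $e_c$. Hence $\dim\cR_N/\cR_0\leq\sum_cN(e_c-1)=Nr$. Clearly $\cR_0\cap\cR_N^k=0$. The operator $T$ gains a factor $x^q$ at $0$ and a factor $x^{-p}$ at $\infty$, so the $Nr$ listed functions lie in $\cR_N^k$.

It remains to see that they are independent. A nonzero combination $f$ of $x^{k-q},\dots,x^{k+p-1}$ has fewer than $r$ nonzero roots, so at some $c$ it vanishes to an order $a\leq e_c-2$. Then $T^sf$ has a pole of exact order $se_c-a$ at $c$, and so $T^sf\notin\cR_{s-1}$.
\end{proof}

Call a family of rational matrices $K(n,m)=K(n,m;x)$ \emph{tame} if all entries of all the matrices $x^{m-n}K(n,m)$ lie in one finite-dimensional space over $\C$. If the entries of $K$ belong to $\cR_N$, this just means that the poles of $x^{m-n}K(n,m)$ at $0$ and $\infty$ have bounded order. Lemma~\ref{le2.1} with $k=n-m$ and \eqref{2.1} give the following.

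\begin{Corollary}\label{co2.2}
{\rm(a)} Formula \eqref{1.5} holds on a given set of pairs $(n,m)$, with some $M$ and degree at most $N$, if and only if $u=\cF K$ on this set for a tame family $K$ with entries in $\cR_N$.

{\rm(b)} Formula \eqref{1.6} holds for a pair $(n,m)$, with degree at most $N$, if and only if $u(n,m;t)=\cF K(n,m)$, where $K(n,m)$ has entries in $\cR_N$ and
\begin{equation}\label{2.3}
x^{m-n}K(n,m)\text{ is regular at $0$ and $\infty$, with value $\Id$ at $\infty$.}
\end{equation}
\end{Corollary}

Let $x_1,\dots,x_r$ be the roots of $h(x)=\lambda$, and let $\Omega$ be the field they generate over $\C(\lambda)$. Near $\lambda=\infty$ there are $q$ \emph{small} roots, of order $\lambda^{-1/q}$, and $p$ \emph{large} roots, of order $\lambda^{1/p}$. Which indices are small depends on the choice of an embedding of $\Omega$ in the field of Puiseux series in $1/\lambda$. For every such choice, and every rational $f$ which is $O(x^{1-q})$ at $0$, we have
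\begin{equation}\label{2.4}
\sum_{s=0}^\infty\frac{\langle h^sf\rangle}{\lambda^{s+1}}
=-\sum_{x_i\text{ small}}\frac{f(x_i)}{\theta h(x_i)}.
\end{equation}
Indeed, for large $\lambda$ the left side is $\frac1{2\pi i}\oint\frac{f}{\lambda-h}\frac{dx}{x}$ over a fixed small circle around $0$, and the only poles inside are the small roots. This formula and its combination with the monodromy of $h$ are familiar from the Laurent polynomial moment problem \cite{DvK,PPZ}. The next proof uses Wronskians, as is usual for vanishing sums in function fields \cite{BM}.

\begin{Lemma}\label{le2.3}
Let $h$ be primitive and let $\cU\subset\Omega$ be a finite-dimensional space over $\C$. Then the sum $x_1^k\cU+\dots+x_r^k\cU$ is direct for all but finitely many $k\in\Z$.
\end{Lemma}

\begin{proof}
Let $w_1,\dots,w_l$ be a basis of $\cU$. Regard the $x_i$ and $w_a$ as holomorphic functions of $\lambda$ in a small generic disk, and fix branches of $\log x_i$. For $\kappa\in\C$, the Wronskian of the $rl$ functions $x_i^\kappa w_a$ is $\prod_ix_i^{l\kappa}$ times a polynomial in $\kappa$ with coefficients in $\Omega$. It suffices to show that this polynomial is nonzero, which we do by proving independence for an irrational $\kappa$.

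Otherwise, take a shortest relation $\sum_iz_i=0$, where $i$ runs over a nonempty set of indices and $z_i=x_i^\kappa v_i$ with $0\neq v_i\in\Omega$. It has at least two terms. Since $z_i'/z_i\in\Omega$, differentiation yields a shorter relation unless all these logarithmic derivatives agree. Thus
$$\kappa\,d\log(x_i/x_j)=d\log(v_j/v_i)$$
for some $i\neq j$, as differentials on the compact Riemann surface of $\Omega$. The function $x_i/x_j$ is not constant, since $x_i=\zeta x_j$ with $\zeta\ne1$ would give $h(\zeta x)=h(x)$, contrary to primitivity. Taking residues at a zero of $x_i/x_j$, we find that $\kappa$ is rational, a contradiction.
\end{proof}

\begin{Proposition}\label{pr2.4}
Let $h$ be primitive.
\begin{itemize}
\item[(a)] If $\cU\subset\C(x)$ is finite-dimensional over $\C$, then $\cF$ is injective on $x^k\cU$ for all large $k$.
\item[(b)] Consider the solutions $\psi:\Z\to\C(x)^d$ of $L\psi=h\psi$ for which the vectors $x^{-n}\psi(n)$, $n\geq0$, span a finite-dimensional space over $\C$. At most $d$ of them are linearly independent over $\C(x)$.
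\end{itemize}
\end{Proposition}

\begin{proof}
(a) For large $k$, formula \eqref{2.4} applies to $x^kf$ for all $f\in\cU$. If $\cF(x^kf)=0$, it gives $\sum_{\text{small}}x_i^kf(x_i)/\theta h(x_i)=0$. The coefficients of $x_i^k$ lie in a fixed finite-dimensional subspace of $\Omega$, so $f=0$ by Lemma~\ref{le2.3} once $k$ is large enough.

(b) Let $\psi_1,\dots,\psi_\rho$ be independent solutions of this kind. The sequences $\psi_a(\cdot\,;x_i)$ belong to the space of solutions of $L\psi=\lambda\psi$ over $\Omega$, which has dimension $rd$. Suppose that $\sum_i\sum_ac_{ia}\psi_a(n;x_i)=0$ for all $n$, with $c_{ia}\in\Omega$. By Lemma~\ref{le2.3}, each inner sum vanishes for large $n$. Being a solution, it vanishes identically, and so all $c_{ia}=0$. Hence $r\rho\leq rd$.
\end{proof}

\section{Darboux transformations from $h(E)$ at the critical points of $h$}\label{se3}

\subsection{The classes $\cL_N(h)$}

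Let $\fD_0$ and $\fD_\infty$ be the rings of formal series $\sum_j\mu_j(n)E^j$ with $d\times d$ coefficients in which $j$ is bounded below and above, respectively. Difference operators are the series lying in both rings. We call a difference operator $Q$ \emph{regular} if it has inverses $Q_0^{-1}\in\fD_0$ and $Q_\infty^{-1}\in\fD_\infty$, and we then put
$$C_Q=Q_\infty^{-1}-Q_0^{-1}.$$
Every properly bordered operator is regular. Kernels are taken in the space of all vector sequences on $\Z$. The next lemma holds over any field.

\begin{Lemma}\label{le3.1}
Let $Q=\sum_{j=\alpha}^{\beta}\mu_j(n)E^j$ be regular. The columns of $C_Q$ lie in $\ker Q$, and those in any $\beta-\alpha$ consecutive block columns span $\ker Q$. A difference operator annihilating $\ker Q$ has the form $PQ$ with $P$ a difference operator.
\end{Lemma}

\begin{proof}
Clearly $QC_Q=0$. Write $v\in\ker Q$ as $v^++v^-$, with supports in $n\geq l$ and $n<l$. Then $w=Qv^+=-Qv^-$ is supported in $l-\beta\leq n<l-\alpha$. The ring $\fD_\infty$ acts on sequences vanishing for $n\ll0$, and $\fD_0$ acts on sequences vanishing for $n\gg0$. Hence $C_Qw=v^++v^-=v$. Finally, if $R$ annihilates $\ker Q$, then $RC_Q=0$, so $P=RQ_0^{-1}=RQ_\infty^{-1}$ lies in both rings.
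\end{proof}

Let $\cE_c$ be the space of sequences $c^nv(n)$, where $v$ is a polynomial with values in $\C^d$. We write $L\in\cL_N(h)$ if there is a regular $Q$ such that
\begin{gather}
LQ=Q\,h(E),\label{3.1}\\
\ker Q=\bigoplus_{c\in\cC}V_c\quad\text{with }V_c\subset\cE_c,\label{3.2}\\
(E-c)^sV_c\subset V_c\quad\text{for all }c\in\cC\text{ and }s\geq Ne_c.\label{3.3}
\end{gather}
Since $\ker Q$ is finite-dimensional, \eqref{3.3} is automatic for large $N$. Its only role is to measure the degree.

\begin{Remark}\label{re3.2}
By \eqref{3.1}, the space $V=\ker Q$ is invariant under $h(E)$. By Lemma~\ref{le3.1}, it determines $Q$ up to left multiplication by a unit of the ring of difference operators, and hence $L$ up to conjugation by such a unit. Conversely, take an $h(E)$-invariant space $V=\bigoplus V_c$ of dimension $sd$ whose block Casorati determinant has no integer zeros. It is the kernel of a unique operator
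\begin{equation}\label{3.4}
Q=E^s+\mu_{s-1}(n)E^{s-1}+\dots+\mu_0(n),\qquad\det\mu_0(n)\neq0,
\end{equation}
and by Lemma~\ref{le3.1} the operator $L=Qh(E)Q^{-1}$ has the form \eqref{1.2}.

Condition \eqref{3.2} is the discrete form of Wilson's one-point conditions \cite{W}. For $d=1$ and $Q$ as in \eqref{3.4}, the operator $L$ belongs to one of the bispectral commutative rings of Haine and Iliev \cite{HI1}. For the factorizations $PQ=g(E)$ used below, and their continuous and matrix versions, see \cite{BHY,GHY,HI1}.
\end{Remark}

\subsection{A residue formula for the heat kernel}

Given difference operators $P,Q$ and a monic polynomial $g$ with all its zeros in $\cC$, put
\begin{equation}\label{3.5}
K_Q(n,m)=\frac1{g(x)}\sum_{l,l'}Q(n,l)\,x^{l-l'}P(l',m).
\end{equation}
This family is tame. The constant terms of its expansions at $x=0$ and at $x=\infty$ form the matrices
\begin{equation}\label{3.6}
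Q\,g(E)_0^{-1}P\qquad\text{and}\qquad Q\,g(E)_\infty^{-1}P.
\end{equation}
When $PQ=g(E)$, the kernel $K_Q$ is the product of a wave function and an adjoint wave function. For $L_{N_1,N_2}$, the formula $u=\cF K_Q$ and the vanishing of the residues at $\pm1$ are in \cite{GI,HI2}. We need the vanishing of residues as a criterion that works in both directions.

\begin{Proposition}\label{pr3.3}
Suppose that $Q$ is regular, satisfies \eqref{3.1}, and $PQ=g(E)$. Then $LK_Q=hK_Q$ and $u=\cF K_Q$. All entries of $K_Q$ belong to $\cR_N$ if and only if \eqref{3.2} and \eqref{3.3} hold.
\end{Proposition}

\begin{proof}
The equation $LK_Q=hK_Q$ follows from \eqref{3.1}. We have $g(E)^{-1}P=Q^{-1}$ in both rings, so $\langle K_Q\rangle=\Id$ by \eqref{3.6}. Hence $\langle h^sK_Q\rangle=L^s$, that is, $\cF K_Q=u$.

The space $V=\ker Q$ is contained in $\ker g(E)\subset\bigoplus_c\cE_c$. Let $V_c$ be its projection to $\cE_c$, and put
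$$B_c(l,l')=\res_c\frac{x^{l-l'}}{g(x)}\frac{dx}{x}.$$
By the residue theorem $\sum_cB_c=g(E)_\infty^{-1}-g(E)_0^{-1}$, so $\sum_cB_cP=C_Q$. The columns of $B_cP$ lie in $\cE_c$, and therefore span $V_c$ by Lemma~\ref{le3.1}. For a Laurent polynomial $\phi$, the residues at $c$ of $\phi K_Q\,dx/x$ form the matrix $Q\phi(E)B_cP$. Thus
\begin{equation}\label{3.7}
\res_c\phi\,K_Q(n,m)\frac{dx}{x}=0\ \text{ for all }n,m
\quad\Longleftrightarrow\quad\phi(E)V_c\subset V.
\end{equation}
Membership in $\cR_N$ is the vanishing of these residues for $\phi=h^s$, $s\geq0$, and for $\phi=(x-c)^s$, $s\geq Ne_c$. As $V$ is $h(E)$-invariant, the first set of conditions amounts to $V_c\subset V$ for all $c$, which is \eqref{3.2}. In that case $V\cap\cE_c=V_c$, and the second set is \eqref{3.3}.
\end{proof}

\begin{Example}\label{ex3.4}
Let $d=1$, $h'(1)=0$ and $\tau_n=n+\alpha$ with $\alpha\notin\Z$. Take $Q=E-\tau_{n+1}/\tau_n$, $P=E-\tau_n/\tau_{n+1}$ and $g=(x-1)^2$. With $k=n-m$, formula \eqref{3.5} becomes
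$$K_Q(n,m)=x^k-\frac{1}{\tau_n\tau_{m+1}}\,T\Big(\frac{x^k\,\theta h}{x-1}\Big).$$
For $h=(x-1)^3/x$ this gives the third-order operator
$$L=E^2-\Big(3+\frac{2}{\tau_n\tau_{n+2}}\Big)E+\Big(3+\frac1{\tau_n\tau_{n+1}}\Big)\Id-\Big(1-\frac1{\tau_n^2}\Big)E^{-1}$$
with heat kernel
$$u(n,m;t)=J_k(t)-\frac{t}{\tau_n\tau_{m+1}}\big(2J_{k+1}(t)-J_k(t)-J_{k-1}(t)\big).$$
\end{Example}

\begin{Example}\label{ex3.5}
Let $W\neq0$ be a constant matrix with $W^2=0$. The operator $L=h(E)+W$ has the finite heat kernel $(\Id+tW)J_{n-m}(t)$. Although its coefficients are constant, it is a Darboux transformation from $h(E)$: since $[h(E),n]=(\theta h)(E)$, equation \eqref{3.1} holds with $Q=(\theta h)(E)-nW$.
\end{Example}

\section{Operators with finite heat kernel}\label{se4}

The main result of the paper is as follows.

\begin{Theorem}\label{th4.1}
Let $L$ be a properly bordered operator \eqref{1.2}, let $h$ be a primitive Laurent polynomial \eqref{1.4}, and let $N\in\N_0$. The following are equivalent.
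\begin{itemize}
\item[(i)] $L\in\cL_N(h)$.
\item[(ii)] The heat kernel of $L$ is finite of degree at most $N$.
\item[(iii)] There are $M$ and $k_0$ such that \eqref{1.5} holds, with degree at most $N$, whenever $n-m\geq k_0$.
\end{itemize}
\end{Theorem}

\subsection{From the Darboux transformation to the heat kernel}

Assume (i). Choose a monic polynomial $g$ with zeros in $\cC$ such that $g(E)$ annihilates $\ker Q$. Lemma~\ref{le3.1} gives $g(E)=PQ$. Now (ii) follows from Proposition~\ref{pr3.3} and Corollary~\ref{co2.2}(a). The implication (ii)$\Rightarrow$(iii) is trivial.\qed

\subsection{Recovering the Darboux transformation}\label{ss4.2}

Assume (iii). By Corollary~\ref{co2.2}(a), for $n-m\geq k_0$ we have $u=\cF K$ with $K$ a tame family with entries in $\cR_N$.

\smallskip
\emph{Step 1. Extension of $K$ to all $n,m$.} The families $LK-hK$ and $KL-hK$ are defined for $n-m\geq k_0+q$. They are tame, and $\cF$ annihilates them because $\pd_tu=Lu=uL$. By Proposition~\ref{pr2.4}(a), they vanish for $n-m\geq k_1$, for some $k_1\geq k_0+q$.

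Keep the values $K(n,m)$ with $n-m\geq k_1-q$, and define all the others anew by solving $LK=hK$ downwards in $n$. The entries stay in the $\C[h]$-module $\cR_N$. Each column of $KL-hK$ solves $L\psi=h\psi$, and each column of $\cF K-u$ solves $Lv=\pd_tv$. These columns vanish for large $n$, hence identically. Thus, for all $n$ and $m$,
\begin{equation}\label{4.1}
LK=hK=KL,\qquad\cF K=u.
\end{equation}
In particular $\langle K\rangle=\Id$. By \eqref{2.2} and the residue theorem,
\begin{equation}\label{4.2}
\text{the constant terms of $K(n,m)$ at $0$ and at $\infty$ both equal $\delta_{n,m}\Id$.}
\end{equation}
Let $\rho\geq1$ be the rank of the infinite matrix $K$ over $\C(x)$. Proposition~\ref{pr2.4}(b) applies to the columns of $K$, so $\rho\leq d$.

\smallskip
\emph{Step 2. The extended family is tame.} By \eqref{4.1}, any $r$ consecutive block rows span the row space of $K$, and likewise for the columns. Given $n$ and $m$, take the $r$ block rows starting at a very large $n'$ and the $r$ block columns starting at a very negative $m'$. Their intersection has rank $\rho$, so it contains an invertible $\rho\times\rho$ submatrix $Y$. Then
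$$K(n,m)=XY^{-1}Z,$$
where $X$ is the part of block row $n$ in the columns of $Y$, and $Z$ is the part of block column $m$ in the rows of $Y$. All of $X,Y,Z$ lie in the region where $K$ was not changed. Hence the entries of $x^{m'-n}X$, $x^{m'-n'}Y$ and $x^{m-n'}Z$ are rational functions of degree bounded independently of $n$ and $m$. The same is then true of $x^{m-n}K(n,m)$. In particular its poles at $0$ and $\infty$ have bounded order, and $K$ is tame.

\smallskip
\emph{Step 3. Factorization.} Using $\rho$ independent columns of $K$, write
$$K(n,m)=\Psi_n\Phi_m$$
with rational matrices $\Psi_n$ of size $d\times\rho$ and $\Phi_m$ of size $\rho\times d$. Then $L\Psi=h\Psi$ and $\Phi L=h\Phi$.

Let $\cO$ be the ring of rational functions on the Riemann sphere with poles only in $\cC$. It is a principal ideal domain, being a localization of $\C[1/(x-c)]$ for any $c\in\cC$. By Step 2, the rows of the matrices $x^{-n}\Psi_n$, $n\in\Z$, span a finite-dimensional space over $\C$. They therefore generate a free $\cO$-module of rank $\rho$. Multiply $\Psi$ on the right by a suitable invertible rational matrix, and $\Phi$ on the left by its inverse, so that this module becomes $\cO^\rho$. Then $x^{-n}\Psi_n$ has entries in $\cO$, and
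\begin{equation}\label{4.3}
\sum_n\alpha_n\,x^{-n}\Psi_n=\Id
\end{equation}
for finitely many matrices $\alpha_n$ over $\cO$. Consequently $x^m\Phi_m=\sum_n\alpha_nx^{m-n}K(n,m)$ has poles only in $\cC\cup\{0,\infty\}$, of bounded order. So there are monic polynomials $g_1,g_2$ with zeros in $\cC$ and difference operators $Q,P$, for the moment with rectangular coefficients, such that
\begin{equation}\label{4.4}
g_1\Psi_n=\sum_lQ(n,l)x^l,\qquad g_2\Phi_m=\sum_lx^{-l}P(l,m).
\end{equation}
Here $Q$ involves only $E^0,\dots,E^{\deg g_1}$. With $g=g_1g_2$ we have $K=K_Q$, and
\begin{equation}\label{4.5}
LQ=Q\,h(E),\qquad PL=h(E)P.
\end{equation}

By \eqref{4.2}, the rows of all the $\Psi_n$ are linearly independent over $\C$. The $ld$ rows of $g_1\Psi_0,\dots,g_1\Psi_{l-1}$ lie in a space of dimension $\rho(l+\deg g_1)$. Letting $l\to\infty$ gives $\rho\geq d$, and hence $\rho=d$.

\smallskip
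\emph{Step 4. The operator $Q$ is regular.} By \eqref{3.6} and \eqref{4.2},
\begin{equation}\label{4.6}
Q\,g(E)^{-1}P=\Id\quad\text{in $\fD_0$ and in $\fD_\infty$.}
\end{equation}
By \eqref{4.5}, the operator $PQ$ commutes with $h(E)$. Apply Proposition~\ref{pr2.4}(b), with $h(E)$ in place of $L$, to the columns of $x^n\Id$ and of $PQ(x^n\Id)$. It shows that $PQ(x^n\Id)=x^nR(x)$ with $R$ independent of $n$. Thus $PQ=R(E)$ for a matrix Laurent polynomial $R$.

Multiplying \eqref{4.6} on the right by $Qg(E)$ gives $QR(E)=Qg(E)$. Hence $\Psi_n(R-g\,\Id)=0$ for all $n$, and $R=g\,\Id$ by \eqref{4.3}. So $PQ=g(E)$, which together with \eqref{4.6} shows that $Q$ is regular. The entries of $K_Q=K$ lie in $\cR_N$, and Proposition~\ref{pr3.3} yields \eqref{3.2} and \eqref{3.3}. This proves (i).\qed

\subsection{The degree and the role of the hypotheses}

\begin{Corollary}\label{co4.2}
Let $h$ be primitive and let $Q$ be any regular operator satisfying \eqref{3.1} and \eqref{3.2}. The least possible degree in \eqref{1.5} is the least $N\in\N_0$ for which \eqref{3.3} holds. If $d=1$ and $\ker Q\neq0$, it equals
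$$\max_{c:\,V_c\neq0}\Big\lceil\frac{\delta_c+1-\nu_c}{e_c}\Big\rceil,$$
where $\delta_c$ is the largest degree of a polynomial in $c^{-n}V_c$, and $\nu_c$ is the least nonnegative integer which is not the degree of such a polynomial.
\end{Corollary}

\begin{proof}
Theorem~\ref{th4.1} gives one inequality. Conversely, let $u=\cF K$ with $K$ tame and with entries in $\cR_N$. By Proposition~\ref{pr2.4}(a), $K=K_Q$ for large $n-m$. The recurrence $LK_Q=hK_Q$ then places all entries of $K_Q$ in $\cR_N$, and \eqref{3.3} follows from Proposition~\ref{pr3.3}.

If $d=1$, the spaces $(E-c)^sV_c$ with $s\geq Ne_c$ together span $c^n$ times the polynomials of degree at most $\delta_c-Ne_c$. This span lies in $V_c$ exactly when $\delta_c-Ne_c<\nu_c$.
\end{proof}

\begin{Remark}\label{re4.3}
Theorem~\ref{th4.1} also settles the case $h(x)=\tilde h(x^e)$ with $\tilde h$ primitive and $e>1$. Group the sites in blocks of $e$ consecutive integers. Then $L$ becomes an operator $\tilde L$ with $ed\times ed$ coefficients and support $[-q/e,p/e]$. It is properly bordered, since its extreme coefficients are block triangular with invertible diagonal blocks. The function $J_k$ vanishes unless $e\mid k$, and $J_{ek}$ is the $k$-th Bessel function of $\tilde h$. Hence the heat kernel of $L$ is finite of degree at most $N$ if and only if $\tilde L\in\cL_N(\tilde h)$.
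\end{Remark}

\begin{Remark}\label{re4.4}
The number $M$ in \eqref{1.5} cannot be allowed to depend on $(n,m)$. Let $\gamma\neq0,\pm1$, and let $L$ agree with $E+E^{-1}$ except that $Lf(0)=(1+\gamma)f(1)+(1-\gamma)f(-1)$. This is the skew random walk, for which the method of images gives
$$u(n,m;t)=I_{n-m}(2t)+\gamma\operatorname{sgn}(m)\,I_{|n|+|m|}(2t).$$
If $u=\cF K$ with $K$ tame, then \eqref{2.4} forces $K(n,m)=x^{n-m}(1+\gamma x^{2m})$ for all $m>0$ and all large $n-m$. This family is not tame.
\end{Remark}

\section{Reduced expansions and a test on finitely many entries}\label{se5}

In this section $\ell_p(n)=\Id$ and $h_p=1$. We begin with two auxiliary facts.

\begin{Lemma}\label{le5.1}
If $\gcd(p,q)=1$, then every set of $q$ roots of $h(x)=\lambda$ is the set of small roots for some embedding of $\Omega$ in the Puiseux series.
\end{Lemma}

\begin{proof}
We must show that the Galois group $\Gamma$ of $\Omega/\C(\lambda)$ is transitive on sets of $q$ roots. It is transitive on the roots, so we may assume $p,q\geq2$. The monodromy at $\infty$ is the product of a $q$-cycle on the small roots and a $p$-cycle on the large ones. By coprimality, $\Gamma$ contains each of the two cycles.

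A block of imprimitivity containing both a small and a large root is preserved by both cycles, so it contains all the roots. If no block contains roots of both kinds, the size of the blocks divides $p$ and $q$. Thus $\Gamma$ is a primitive group. Its shorter cycle fixes $\max(p,q)\geq3$ points. A finite primitive permutation group containing a nontrivial cycle with at least three fixed points is alternating or symmetric \cite{J}, and the claim follows.
\end{proof}

\begin{Lemma}\label{le5.2}
Let $\gcd(p,q)=1$, and let $F_1,\dots,F_r$ be endomorphisms of a finite-dimensional vector space in characteristic zero, with sum $\Id$. If the sum of any $q$ of them is idempotent, then $F_iF_j=\delta_{i,j}F_i$.
\end{Lemma}

\begin{proof}
We first show that $D_i=F_i-F_i^2$ vanishes. This is given if $r=2$, so let $r>2$, whence $p\neq q$. For each set $\Theta$ of $q$ indices we have $\sum_{a\in\Theta,\,b\notin\Theta}F_aF_b=0$. Let $\Sigma_i$ be the sum of $F_aF_b$ over all ordered pairs of distinct indices different from $i$. Averaging over the sets $\Theta$ which contain $i$, and then over those which do not, we get
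$$(r-2)D_i+(q-1)\Sigma_i=0,\qquad(r-2)D_i+(p-1)\Sigma_i=0.$$
Hence $D_i=0$. The ranks of the idempotents $F_i$ equal their traces, so they add up to the dimension. The space is therefore the direct sum of the ranges of the $F_i$, and $\sum_iF_iF_j=F_j$ gives the result.
\end{proof}

\begin{Theorem}\label{th5.3}
Let $L$ and $h$ be monic, let $h$ be primitive, and let $N\in\N_0$. The following are equivalent.
\begin{itemize}
\item[(i)] $L\in\cL_N(h)$, and $Q$ can be chosen of the form \eqref{3.4}.
\item[(ii)] Formula \eqref{1.6} holds, with degree at most $N$, for all $n$ and $m$.
\end{itemize}
If $\gcd(p,q)=1$, in which case every $h$ is primitive, they are equivalent to
\begin{itemize}
\item[(iii)] For some $m_0$, formula \eqref{1.6} holds, with degree at most $N$, for the $r^2$ pairs with $m_0\leq m<m_0+r$ and $-q<n-m\leq p$.
\end{itemize}
If $p=q=1$, they are also equivalent to
\begin{itemize}
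\item[(iv)] The heat kernel is finite of degree at most $N$.
\end{itemize}
\end{Theorem}

The proof uses the following observation several times. If $L\Psi=h\Psi$ and every $x^{-n}\Psi_n$ is regular at $0$ and $\infty$, with values $\beta_n$ and $\gamma_n$ there, then comparing leading terms gives
\begin{equation}\label{5.1}
\ell_{-q}(n)\beta_{n-q}=h_{-q}\beta_n,\qquad\gamma_{n+p}=\gamma_n.
\end{equation}

\subsection{Monic Darboux transformations}

Assume (i). Then $P=g(E)Q^{-1}$ is monic of order $\deg g-s$ and has no negative powers of $E$. So $K_Q$ satisfies \eqref{2.3}, and (ii) follows from Proposition~\ref{pr3.3} and Corollary~\ref{co2.2}(b). Clearly (ii) implies (iii) and (iv).

Now assume (ii) or (iv), and construct $\Psi,\Phi,Q$ as in Subsection~\ref{ss4.2}. By \eqref{4.4}, the extreme coefficients of $Q$ are $g_1(0)\beta_n$ and $\gamma_n$. It is enough to prove that every $\beta_n$ is invertible and that $\gamma_n$ is a constant invertible matrix $\gamma$, for then $Q\gamma^{-1}$ satisfies \eqref{3.1}--\eqref{3.4}.

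By \eqref{4.3}, the $\beta_n$ have no common nonzero null vector, and neither do the $\gamma_n$. If $p=q=1$, the claim follows at once from \eqref{5.1}. This proves (iv)$\Rightarrow$(i).

Under (ii), we start the construction from a family satisfying \eqref{2.3}, so that $\Psi_n\Phi_m$ satisfies \eqref{2.3} for large $n-m$. If $x^m\Phi_m$ had a pole at $0$, its leading coefficient would be annihilated by $\beta_n$ for all large $n$. By \eqref{5.1} it would be annihilated by every $\beta_n$, which is impossible. So $x^m\Phi_m$ is regular at $0$, and likewise at $\infty$. Now \eqref{4.2} with $n=m$ shows that $\beta_m$ is invertible. Also $\gamma_n\Phi_0(\infty)=\Id$ for large $n$, and for all $n$ by periodicity. This proves (ii)$\Rightarrow$(i).\qed

\subsection{From finitely many entries to the whole kernel}

Assume $\gcd(p,q)=1$ and (iii), say with $m_0=0$. For the given pairs choose $K(n,m)$ as in Corollary~\ref{co2.2}(b). For each $0\leq m<r$ this prescribes $r$ consecutive values of $K(\cdot,m)$, which we extend to all $n$ by $LK=hK$. The entries stay in $\cR_N$, and $\cF K=u$ persists since $Lu=\pd_tu$. Until Step 3 we keep $0\leq m<r$.

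\smallskip
\emph{Step 1. Spectral projections.} Let $S$ be the space of solutions of $L\psi=\lambda\psi$ over $\Omega$, and put $C=C_{L-\lambda}$. By Lemma~\ref{le3.1}, the $rd$ columns of the $C(\cdot,m)$ form a basis of $S$. The columns of
$$H_i(n,m)=K(n,m;x_i)/\theta h(x_i)$$
also lie in $S$. Let $F_i$ be the endomorphism of $S$ which takes $C(\cdot,m)$ to $H_i(\cdot,m)$, column by column.

Let $-q<n-m\leq p$. The form $\frac{K(n,m)}{\lambda-h}\frac{dx}{x}$ has residue $-H_i(n,m)$ at $x_i$. By \eqref{2.2} and \eqref{2.3}, its residues at $0$ and on $\cC$ vanish, and its residue at $\infty$ is $\delta_{n,m+p}\Id$. Hence $\sum_iH_i(n,m)=\delta_{n,m+p}\Id=C(n,m)$. A solution is determined by $r$ consecutive values, so $\sum_iF_i=\Id$.

Let $\Theta$ be any set of $q$ indices. By Lemma~\ref{le5.1} we can embed $\Omega$ in the Puiseux series so that the $x_i$ with $i\in\Theta$ are the small roots. Let $|\cdot|$ be the non-archimedean absolute value on Puiseux series which is trivial on $\C$ and has $|\lambda|=2$. For matrices take the maximum over the entries. Let $S_\pm\subset S$ consist of the solutions with $|\psi(n)|\to0$ as $n\to\pm\infty$. Every solution satisfies
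\begin{equation}\label{5.2}
|\lambda|\,|\psi(n)|\leq\max_{-q\leq j\leq p}|\psi(n+j)|,
\end{equation}
and therefore $S_+\cap S_-=0$.

The resolvent $G=\sum_{s\geq0}L^s\lambda^{-s-1}$ satisfies $(L-\lambda)G=-\Id$, and $|G(n,m)|\to0$ as $n\to\pm\infty$. In our block columns we have
$$\sum_{i\in\Theta}H_i=-G-(L-\lambda)_0^{-1},\qquad C-\sum_{i\in\Theta}H_i=G+(L-\lambda)_\infty^{-1}.$$
Indeed, both sides of the first equality are solutions, and they agree for $-q<n-m\leq p$ by \eqref{2.4}. The second equality follows from the first. Since $(L-\lambda)_0^{-1}(n,m)=0$ for $n>m-q$ and $(L-\lambda)_\infty^{-1}(n,m)=0$ for $n<m+p$, the operator $F_\Theta=\sum_{i\in\Theta}F_i$ maps $S$ into $S_+$, and $\Id-F_\Theta$ maps $S$ into $S_-$. Thus $F_\Theta(\Id-F_\Theta)=0$.

This holds for every $\Theta$, so the $F_i$ are orthogonal idempotents by Lemma~\ref{le5.2}. In particular, the columns of $H_i$ lie in $S_+$ if $x_i$ is small, and in $S_-$ if $x_i$ is large.

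\smallskip
\emph{Step 2. Condition \eqref{2.3} for all $n$.} Fix $m$ and a small root $x_i$. Put $\psi(n)=K(n,m;x_i)$ and $\xi=|x_i|<1$, so that $|\lambda|=\xi^{-q}$. Regularity of $x^{m-n}K(n,m)$ at $0$ means that $|\psi(n)|\leq\xi^{n-m}$. This holds for $-q<n-m\leq p$, and solving the recurrence downwards extends it to all $n\leq m+p$.

By Step 1, $\sigma_k=\sup_{n\geq k}|\psi(n)|$ is finite, and \eqref{5.2} gives $\sigma_{k+q}\leq\xi^q\sigma_k$. It follows that $\sigma_k=\max_{k\leq n<k+q}|\psi(n)|$. Hence $\sigma_k\leq\xi^{k-m}$ for $k\leq m-q$, and then for all $k$ by the inequality $\sigma_{k+q}\leq\xi^q\sigma_k$. This proves regularity at $0$ for all $n$.

The same argument, with a large root, the direction of $n$ reversed and $p$ in place of $q$, proves regularity at $\infty$. The value at $\infty$ is $p$-periodic in $n$ by \eqref{5.1}, so it is always $\Id$.

\smallskip
\emph{Step 3. Condition \eqref{2.3} for all $m$.} Put $\Psi_n=K(n,0)$. Its columns are independent, so by Step 2 and Proposition~\ref{pr2.4}(b) we have $K(n,m)=\Psi_n\Phi_m$ for $0\leq m<r$. Extend $\Phi_m$ to all $m$ by $\Phi L=h\Phi$, and put $K(n,m)=\Psi_n\Phi_m$. Again the entries stay in $\cR_N$, and $\cF K=u$ since $uL=\pd_tu$. In particular \eqref{4.2} holds.

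We have $\gamma_n=\Id$ and $\beta_0=\Id$. Evaluating $K(n,n)=\Psi_n\Psi_0^{-1}K(0,n)$ at $x=0$ shows that $\beta_n$ is invertible for $0\leq n<r$, and hence for all $n$ by \eqref{5.1}. Now let $\eta x^{-l}$, $\eta\neq0$, be the leading term of $\Phi_m$ at $0$. The constant term of $\Psi_l\Phi_m$ at $0$ is $\beta_l\eta\neq0$, so $l=m$ by \eqref{4.2}. In the same way, the leading term of $\Phi_m$ at $\infty$ is $x^{-m}\Id$. Thus \eqref{2.3} holds for all $n,m$, and (ii) follows from Corollary~\ref{co2.2}(b).\qed

\begin{Example}\label{ex5.4}
In higher order, (iv) does not imply (ii). Let $h=x^2+x^{-1}$, let $\chi_n$ be the indicator function of the even integers, and let $Q=\Id+\chi_nE$, which has the inverse $\Id-\chi_nE$. Then
$$L=Qh(E)Q^{-1}=E^2-\chi_nE+(-1)^n\Id+E^{-1}$$
has a finite heat kernel of degree $0$. If this kernel had a reduced form, then by Theorem~\ref{th5.3} and Corollary~\ref{co4.2} it would have one of degree $0$, which would force $L=h(E)$.
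\end{Example}

\section{Second-order operators and three diagonal entries}\label{se6}

Now let $d=1$, $h=x+x^{-1}$ and $L=E+b_n\Id+a_nE^{-1}$ with $a_n\neq0$. Then $\cC=\{1,-1\}$, and \eqref{1.6} is \eqref{1.1}. We use the Casoratian description of $L_{N_1,N_2}$ from \cite[Section 2]{GI}. It is the operator $Qh(E)Q^{-1}$, where $Q$ has the form \eqref{3.4} and its kernel is spanned by two Jordan chains of $h(E)$. The chains have lengths $N_1$ and $N_2$, belong to the eigenvalues $2$ and $-2$, and start with $(\pm1)^n$ times a polynomial of degree one.

The polynomials in the $i$-th chain have degrees $1,3,\dots,2N_i-1$. By Corollary~\ref{co4.2}, the heat kernel of $L_{N_1,N_2}$ therefore has degree exactly $\max(N_1,N_2)$. The upper bound is implicit in \cite[Section 6]{I2}. Condition (iii) below resembles the criterion on three consecutive sites for a Jacobi matrix to be reflectionless, see for instance \cite{JLP}.

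\begin{Theorem}\label{th6.1}
For $N\in\N_0$ the following are equivalent.
\begin{itemize}
\item[(i)] $L=L_{N_1,N_2}$ with $N_1,N_2\leq N$, for some choice of the two chains.
\item[(ii)] The heat kernel of $L$ is finite of degree at most $N$.
\item[(iii)] For three consecutive integers $n$, the function $u(n,n;t)$ has the form \eqref{1.1} with $\deg p_1,\deg p_2\leq N$.
\end{itemize}
\end{Theorem}

\begin{proof}
Theorem~\ref{th5.3} shows that (i) implies (iii).

Assume (ii), and take $Q$ of the form \eqref{3.4} from Theorem~\ref{th5.3}. If $\ker Q$ contains $(\pm1)^n$, then $Q=Q'(E\mp\Id)$, where $Q'$ again satisfies \eqref{3.1}, \eqref{3.2} and \eqref{3.4}. So we may assume that $\ker Q$ contains neither sequence. Then $V_{\pm1}$ meets the two-dimensional space $\ker(h(E)\mp2)$ in at most a line, and is spanned by one Jordan chain of the kind described above. Corollary~\ref{co4.2} gives $N_1,N_2\leq N$, which is (i).

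Assume (iii), say for $n=-1,0,1$. Let $x$ be the small root of $x+x^{-1}=\lambda$, and put $w=x^{-1}-x=\sqrt{\lambda^2-4}$. The functions $(h\pm2)^{-s}$, $1\leq s\leq N$, lie in $\cR_N^0$. Here \eqref{2.2} holds because the forms involved change sign under $x\mapsto1/x$. By Lemma~\ref{le2.1} these $2N$ functions are a basis of $\cR_N^0$, which we thus regard as a space of rational functions of $\lambda$. Let $G$ be the resolvent and write $G_n=G(n,n)$. Corollary~\ref{co2.2}(b) and \eqref{2.4} give
\begin{equation}\label{6.1}
wG_n\in1+\cR_N^0\qquad(n=-1,0,1).
\end{equation}

By the Schur complement formula, the $2\times2$ block of $G$ at the sites $n-1,n$ equals
\begin{equation}\label{6.2}
\begin{pmatrix}\alpha&-1\\-a_n&\beta\end{pmatrix}^{-1},
\end{equation}
where $1/\alpha$ and $1/\beta$ are the corner entries of the resolvents of $L$ restricted to $(-\infty,n-1]$ and $[n,\infty)$. Put $y_n=1+2G(n,n-1)$. From \eqref{6.2} we get $G(n,n-1)=a_nG(n-1,n)$ and the first of the identities
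\begin{equation}\label{6.3}
y_n^2=1+4a_nG_{n-1}G_n,\qquad y_n+y_{n+1}=2(\lambda-b_n)G_n.
\end{equation}
The second is the $(n,n)$ entry of $(\lambda-L)G=\Id$.

Put $R_n=wy_n$. By \eqref{6.1} and \eqref{6.3}, the functions $R_0^2$, $R_1^2$ and $R_0+R_1\neq0$ are rational in $\lambda$. Hence so are $R_0$ and $R_1$. For $n=0,1$, the equality
$$R_n^2=\lambda^2-4+4a_n(wG_{n-1})(wG_n)$$
shows that the finite poles of $R_n$ lie at $\pm2$ and have order at most $N$. Also $R_n=\lambda+O(1/\lambda)$, because $y_n=1+O(\lambda^{-2})$. Thus $R_n-\lambda\in\cR_N^0$, and
$$f(x)=x+\tfrac12\big(R_n(h(x))-h(x)\big)$$
belongs to $\cR_N$ and satisfies \eqref{2.3} for the pair $(n,n-1)$. Since
$$\frac fw=\frac{R_n-w}{2w}=G(n,n-1),$$
formula \eqref{2.4} gives $u(n,n-1;t)=\cF f$. So \eqref{1.6} holds, with degree at most $N$, for the pairs $(-1,-1)$, $(0,-1)$, $(0,0)$ and $(1,0)$. Theorem~\ref{th5.3} now gives (ii).
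\end{proof}

\begin{Example}\label{ex6.2}
Two consecutive sites do not suffice. Let $0<a<1$ and put $\tilde w=\sqrt{\lambda^2-4+4a}$. Both $w$ and $\tilde w$ map the upper half-plane to itself, so $2/(w+\tilde w)$ is the Cauchy transform of a probability measure on $[-2,2]$. This function is not rational, so the measure has infinite support. Place its monic Jacobi matrix on $n\geq1$ and the mirror image of the same recurrence coefficients on $n\leq0$, and join the two halves by $a_1=a$.

In \eqref{6.2} with $n=1$ we then have $\alpha=\beta=(w+\tilde w)/2$ and $a/\alpha=(\tilde w-w)/2$. Hence $G_0=G_1=1/w$, that is,
$$u(0,0;t)=u(1,1;t)=I_0(2t).$$
However, $R_1=\tilde w$ is not rational in $\lambda$. By Theorem~\ref{th6.1} and its proof, the heat kernel of this operator is not finite.
\end{Example}

\end{document}
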